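\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Mah}{\mathsf{M}}
\newcommand{\HF}{\widehat{\mathit{HF}}}
\newcommand{\HFR}{\widehat{\mathit{HFR}}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title[Real Floer homology and L-space branched covers]{Real Floer homology\\and L-space branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

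\begin{document}

\begin{abstract}
We prove that roots of the Alexander polynomial off the unit circle obstruct the cyclic branched covers of a knot from being L-spaces.
Suppose that no root lies on the circle, and that the roots nearest to it are non-real and satisfy a nondegeneracy condition.
Then only finitely many covers of even degree are L-spaces, and the rank of Heegaard Floer homology exceeds the order of the first homology by an exponentially large amount.
The hypotheses concern only the Alexander polynomial.
The proof computes the Euler characteristics of real Heegaard Floer homology by a transfer matrix, and shows that the sum of their squares satisfies a linear recurrence in the degree of the cover.
\end{abstract}

\maketitle

\section{Introduction}

In 2023, Miyazawa~\cite{Miyazawa} detected exotic projective planes in $S^4$ by counting real Seiberg--Witten solutions.
The count has since been expressed as a Lefschetz number~\cite{Kuhrman} and used to study diffeomorphisms of $S^4$~\cite{KPT}.
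Its three-dimensional version is the Euler characteristic of a real Floer homology of the double branched cover of a knot $K$.
Srivastava~\cite{Srivastava}, in the real Heegaard Floer theory of Guth and Manolescu~\cite{GM}, and Li~\cite{Li}, in monopole theory, identified this number with $\Delta_K(i)$.
Li also asked what happens for covers of higher order.

We study these higher covers in order to learn about \emph{ordinary} Floer homology.
For a rational homology sphere $Y$, with Floer homology taken over $\mathbb{F}_2$, put
\[
\ex(Y)=\dim\HF(Y)-|H_1(Y;\Z)|\ \ge 0 .
\]
Thus $Y$ is an L-space exactly when $\ex(Y)=0$.
The ordinary Euler characteristic does not see this excess, but the real one does.

Deciding which cyclic branched covers $\Sigma_m(K)$ are L-spaces is a standard test of the L-space conjecture~\cite{BGW,GL}.
For some knots all of them are~\cite{Peters,IT}.
General results in the other direction use a geometric hypothesis.
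For fibered hyperbolic knots with nonzero fractional Dehn twist coefficient, large covers carry taut foliations (see~\cite{BH}).
For strongly quasipositive knots, Boileau, Boyer and Gordon~\cite{BBG} showed that an L-space cover confines the roots of $\Delta_K$ to an arc of the unit circle.
Neither result applies to amphichiral knots, for example.

Suppose that $\Delta_K\ne1$ has no root on the unit circle.
Let $\varrho<1$ be the largest modulus of a root in the unit disc, and call the roots of modulus $\varrho$ the \emph{leading roots}.
Let $\Mah$ be the Mahler measure of $\Delta_K$.
Our main result is the following.

\begin{thm}\label{thm:main}
Let $K\subset S^3$ be a knot such that $\Delta_K\neq1$ has no root on the unit circle.
Suppose that no leading root is real, and that no quotient of two distinct leading roots is a root of unity.
Then only finitely many of the covers $\Sigma_{2n}(K)$ are L-spaces.
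More precisely, $\Mah\varrho>1$, and for every $1<\nu<\sqrt{\Mah\varrho}$,
\begin{equation}\label{eq:main}
\ex(\Sigma_{2n}(K))\ge\nu^{\,n}
\end{equation}
for all sufficiently large $n$.
\end{thm}

A weaker hypothesis gives the same estimate along a progression.

\begin{thm}\label{thm:positive}
Suppose that $\Delta_K\ne1$ has no root on the unit circle, and that no leading root is real and positive.
Then $\Mah\varrho>1$, and there is an infinite arithmetic progression on which \eqref{eq:main} holds for every $1<\nu<\sqrt{\Mah\varrho}$ and all sufficiently large $n$.
\end{thm}

So if all cyclic branched covers of $K$ are L-spaces and $\Delta_K\neq1$, then a root nearest to the unit circle either lies on the circle or is real and positive.
This resembles the theorem of Clay and Rolfsen~\cite{CR} that a nontrivial fibered knot with bi-orderable group has a positive real Alexander root.
For polynomials of degree four the hypotheses can be made explicit.

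\begin{cor}\label{cor:quartic}
Let $K$ have Conway polynomial $1+a_2z^2+a_4z^4$ with $a_2^2<4a_4$.
Then infinitely many $\Sigma_{2n}(K)$ are not L-spaces.
Unless $(a_2,a_4)$ is $(2,2)$, $(0,3)$ or $(6,12)$, only finitely many of them are L-spaces.
\end{cor}

We know of no earlier obstruction of this kind that applies to every knot with a given polynomial and uses roots off the circle.
The method has limits.
It says nothing about covers of odd degree, and it does not show that \emph{all} roots must be real when all covers are L-spaces.
It also does not settle the four-dimensional questions about Miyazawa's invariant that motivate~\cite{Li}.

The proof has two ingredients, which we now describe.

\subsubsection*{A rank inequality}
The cover $\Sigma_{2n}(K)$ has a unique deck transformation $\tau$ of order two.
Let $\cS_n$ be the set of spin$^c$ structures with $\tau^*\s=\bar\s$.
For $\s\in\cS_n$, let $\epsilon_n(\s)$ be the Euler characteristic of the part of $\HFR(\Sigma_{2n}(K),\tau)$ that lies over $\s$.
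These integers are defined up to one common sign.
Put
\[
h_n=\prod_{\zeta^n=-1}|\Delta_K(\zeta)| .
\]

\begin{thm}\label{thm:inequality}
Suppose that no root of $\Delta_K$ is a root of unity.
Then $|\cS_n|=h_n$, each $\epsilon_n(\s)$ is odd, and $\bigl|\sum_\s\epsilon_n(\s)\bigr|=\sqrt{h_{2n}}$.
Moreover,
\begin{equation}\label{eq:inequality}
\ex(\Sigma_{2n}(K))\ \ge\ \sum_{\s\in\cS_n}\bigl(|\epsilon_n(\s)|-1\bigr)\ \ge\ \sqrt{h_{2n}}-h_n .
\end{equation}
\end{thm}

For $n=1$ the value of the sum is, up to sign, the formula of Srivastava and Li.
The first inequality rests on the localization theorem of Hendricks~\cite{Hendricks}.
As an example, $\Delta_K=t^2-3t+5-3t^{-1}+t^{-2}$ gives $\sqrt{h_6}=27$ and $h_3=13$.
Hence $\ex(\Sigma_6(K))\ge14$ for every knot with this polynomial.

\subsubsection*{A linear recurrence}
Under the hypotheses of Theorem~\ref{thm:main}, the right side of \eqref{eq:inequality} oscillates.
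It gives no information for a set of $n$ of positive density.
We reach these degrees through the second moment.

\begin{thm}\label{thm:recurrence}
If $\Delta_K$ has no root on the unit circle, then
\[
D_n=\sum_{\s\in\cS_n}\bigl(\epsilon_n(\s)^2-1\bigr)
\]
is a linear recurrence sequence of non-negative integers.
\end{thm}

An L-space cover has $D_n=0$.
By the Skolem--Mahler--Lech theorem, infinitely many such covers force $D_n$ to vanish on an arithmetic progression.
The oscillation of $\sqrt{h_{2n}}-h_n$ then gives a contradiction.

Two of the tools behind Theorem~\ref{thm:recurrence} come from elsewhere.
The transfer matrix is a form of Lescop's Alexander function~\cite{Lescop}.
Counting relations among digit expansions by a finite automaton of carries is a technique from numeration systems; see Berend and Frougny~\cite{BF}.

\subsection{Organization of the paper}
Section~\ref{sec:euler} computes the real Euler characteristics and proves Theorem~\ref{thm:inequality}.
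Section~\ref{sec:recurrence} constructs the transfer matrix and proves Theorem~\ref{thm:recurrence}.
Section~\ref{sec:roots} deduces Theorems~\ref{thm:main} and~\ref{thm:positive} and Corollary~\ref{cor:quartic}.

\section{Euler characteristics of cyclic branched covers}\label{sec:euler}

\subsection{Real Heegaard Floer homology}
Let $Y$ be a rational homology sphere with an orientation-preserving involution $\tau$ whose fixed set is a circle $C$.
A \emph{real Heegaard diagram} consists of an invariant Heegaard surface $\Sigma\supset C$ whose two sides are exchanged by $\tau$, attaching curves $\alpha_1,\dots,\alpha_m$ for one side, the curves $\beta_l=\tau\alpha_l$, and a basepoint $w\in C$.
We use only diagrams in which $C$ separates $\Sigma$.
Thus $\Sigma=S\cup_C\tau S$ and $m$ is even.
Write $\Sigma_w=\Sigma\setminus\{w\}$ and $C_w=C\setminus\{w\}$.

The involution induces an involution $R$ of $\Sym^m(\Sigma_w)$.
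Its fixed set $M^R_m$ consists of the \emph{real divisors}.
A real divisor is a union of conjugate pairs $\{z,\tau z\}$ and an even number of points of the arc $C_w$.

The manifold $M_m^R$ is connected and orientable.
To see this, orient the open piece with $k$ pairs by the complex orientation of $\Sym^k(\operatorname{int}S)$ and the order of the distinct points on $C_w$.
Adjacent pieces meet along walls where a pair lands on $C_w$ and splits into two points.
The comparison of orientations does not depend on where it lands, because a pair has even size.
So the orientations agree after multiplication by signs depending only on $k$.
We give the piece with $k=m/2$ its complex orientation.

Let $\cS$ be the set of spin$^c$ structures on $Y$ with $\tau^*\s=\bar\s$.
We use the following results.

\begin{thm}[\cite{GM,Hendricks}]\label{thm:input}
The group $\HFR(Y,\tau)$ is the Lagrangian Floer homology over $\mathbb{F}_2$ of $\T_\alpha$ and $M^R_m$ in $\Sym^m(\Sigma_w)$.
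Its generators are the fixed points of $R$ on $\T_\alpha\cap\T_\beta$, and $R$ carries a point with spin$^c$ structure $\s$ to one with spin$^c$ structure $\overline{\tau^*\s}$.
Moreover,
\[
\dim\HFR(Y,\tau)\le\sum_{\s\in\cS}\dim\HF(Y,\s).
\]
\end{thm}

The inequality comes from the spectral sequence of~\cite{Hendricks}, which runs from $\HF(Y)\otimes\mathbb{F}_2[\theta^{\pm1}]$ to $\HFR(Y,\tau)\otimes\mathbb{F}_2[\theta^{\pm1}]$.
Its first differential $(1+\iota_*\tau_*)\theta$ cancels the summands outside $\cS$ in pairs.

Both Lagrangians are oriented, so the local intersection signs $\sgn(\mathbf x)$ give a mod-two grading.
The complex splits over $\cS$.
Let $\epsilon(\s)$ be the signed count of real generators over $\s$.

\begin{lem}\label{lem:odd}
Every $\epsilon(\s)$ with $\s\in\cS$ is odd, and $\ex(Y)\ge\sum_{\s\in\cS}(|\epsilon(\s)|-1)$.
\end{lem}

\begin{proof}
The group $\HF(Y,\s)$ has Euler characteristic $\pm1$~\cite{OS}.
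So an odd number of points of $\T_\alpha\cap\T_\beta$ lie over $\s$.
For $\s\in\cS$, the involution $R$ acts on them and therefore fixes an odd number.
Theorem~\ref{thm:input} gives
\[
\sum_{\s\in\cS}(|\epsilon(\s)|-1)\le\sum_{\s\in\cS}(\dim\HF(Y,\s)-1)\le\ex(Y).\qedhere
\]
\end{proof}

We record these numbers in a group ring.
Put
\[
\Gamma=H_1(\Sigma)/(1+\tau_*)H_1(\Sigma)\cong H_1(S),\qquad G=\Gamma/\langle\alpha_1,\dots,\alpha_m\rangle .
\]
Fix a real generator $\mathbf x_0$.
For any real generator $\mathbf x$, go from $\mathbf x_0$ to $\mathbf x$ along a path $a$ in $\T_\alpha$ and return along a path in $M^R_m$.
The resulting loop has a class $g(\mathbf x)\in G$.
This is well defined: a loop in $M^R_m$ has an invariant class in $H_1(\Sigma)$, and the invariant classes are exactly $(1+\tau_*)H_1(\Sigma)$.
Define
\[
E=\sum_{\mathbf x}\sgn(\mathbf x)\,[g(\mathbf x)]\in\Z[G],
\]
with $E=0$ if there are no real generators.

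\begin{lem}\label{lem:coefficients}
If $G$ is finite and $|\cS|=|G|$, then the coefficients of $E$ are the numbers $\epsilon(\s)$, $\s\in\cS$.
\end{lem}

\begin{proof}
The map $1-\tau_*$ induces a homomorphism $G\to H_1(Y)$.
It sends $g(\mathbf x)$ to the class of $a-Ra$, which measures the difference of the spin$^c$ structures of $\mathbf x$ and $\mathbf x_0$.
Hence $g(\mathbf x)$ determines the spin$^c$ structure of $\mathbf x$.
By Lemma~\ref{lem:odd}, every element of $\cS$ occurs.
We obtain a surjection from a subset of $G$ onto $\cS$, and it is a bijection from all of $G$ because $|\cS|=|G|$.
\end{proof}

\subsection{A Pfaffian}
Let $\chi$ be a unitary character of $\Gamma$.
Let $\LL$ be the corresponding flat line bundle on $\Sigma_w$, trivialized over $C_w$.
Since $\chi\circ\tau_*=\chi^{-1}$, this trivialization determines a flat isomorphism $\LL\otimes\tau^*\LL\cong\C$.
The flat bundle on $\Sym^m(\Sigma_w)$ with fibers $\bigotimes_l\LL_{z_l}$ is therefore trivialized over $M^R_m$.

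For $u_1,\dots,u_m\in H_1(\Sigma_w;\LL)$, push $u_1\times\dots\times u_m$ forward to $\Sym^m(\Sigma_w)$ and intersect it with the properly embedded submanifold $M^R_m$.
This defines an alternating multilinear form $B_m(u_1,\dots,u_m)\in\C$.
The definition makes sense for every even $m$, and we write $B=B_2$.

If $\chi$ factors through $G$, a unit flat section makes each $\alpha_l$ a twisted cycle.
The weights of two intersection points then differ by the holonomy around the loop used to define $g$.
Hence
\begin{equation}\label{eq:chiE}
|\chi(E)|=|B_m(\alpha_1,\dots,\alpha_m)| .
\end{equation}

\begin{lem}\label{lem:pfaffian}
We have $B_m(u_1,\dots,u_m)=\pm\Pf\bigl(B(u_k,u_l)\bigr)$, with a sign depending only on $m$.
\end{lem}

\begin{proof}
Both sides are alternating and multilinear.
Apply Mayer--Vietoris along the arc $C_w$.
The classes represented by cycles disjoint from $C$ form a subspace of codimension at most one.
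So we may assume that $u_2,\dots,u_m$ miss $C$.
Put the cycles in general position, so that no point lies on three of $u_1,\dots,u_m,\tau u_1,\dots,\tau u_m$.

Consider a real divisor $\{z_1,\dots,z_m\}$ with $z_l\in u_l$.
It has an even number of points on $C$, and hence none.
By general position it consists of $m/2$ disjoint conjugate pairs, which define a perfect matching of $\{1,\dots,m\}$.
Near this divisor, $(\Sym^m(\Sigma_w),M^R_m)$ is a product of $m/2$ open subsets of $(\Sym^2(\Sigma_w),M_2^R)$, compatibly with orientations and trivializations.
Its contribution is thus the sign of the matching times the product of the contributions of its pairs to $B$.
Summing gives the Pfaffian.
\end{proof}

If $u$ is a cycle in the interior of $S$ or of $\tau S$, then $B(u,v)$ is, up to a sign depending only on the side, the twisted intersection number of $\tau u$ and $v$.

Write $[\alpha_l]=p_l+\tau_*q_l$ with $p_l,q_l\in H_1(S)$.
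Let $P'$ and $Q'$ be the $m\times m$ matrices whose rows are the $p_l$ and $q_l$ in some basis.

\begin{lem}\label{lem:total}
The sum of the coefficients of $E$ has absolute value $|\det(P'+iQ')|$.
\end{lem}

\begin{proof}
Take $\chi$ trivial, and let $J$ be the unimodular intersection matrix of $S$.
The form $B$ vanishes on $H_1(S)$ and on $H_1(\tau S)$, and $B(p,\tau_*q)=\pm\,p\cdot q$.
By skew-symmetry, the matrix $(B(\alpha_k,\alpha_l))$ is
\[
\pm N,\qquad N=P'JQ'^{T}+Q'JP'^{T}.
\]
The $\alpha$-curves are disjoint and $\tau$ reverses the orientation of $\Sigma$, so $P'JP'^T=Q'JQ'^T$.
Therefore
\[
(P'+iQ')J(P'+iQ')^T=iN .
\]
Taking determinants gives $|\Pf N|=|\det(P'+iQ')|$.
Now apply \eqref{eq:chiE} and Lemma~\ref{lem:pfaffian}.
\end{proof}

\subsection{A diagram for the cover}\label{ssec:diagram}
Let $A$ be the Alexander module of $K$.
Choose a Seifert surface $F$, of genus $g$, such that $S^3$ cut along $F$ is a handlebody $X$.
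Seifert's algorithm provides one.
Write $\partial X=F^-\cup_KF^+$, and fix $w\in K$.

Choose disjoint arcs $y_1,\dots,y_{2g}$ that cut $F$ into a disc and have endpoints on $K_w=K\setminus\{w\}$.
Using the contractible set $K_w$ as a basepoint, the group $\pi_1(\partial X\setminus\{w\})$ is free on the two copies $y^\pm_a$ of these arcs.
A complete system of discs for $X$ has boundary words $r_b(y^-,y^+)$, for $1\le b\le 2g$.
Abelianizing these words gives square matrices $P$ and $Q$.
By Mayer--Vietoris, $P+tQ$ presents $A$, with generators that we again call $y_a$.

The cover $Y=\Sigma_{2n}(K)$ is a union of copies $X_0,\dots,X_{2n-1}$ of $X$, with $\partial X_j=F_j\cup F_{j+1}$.
The involution $\tau$ adds $n$ to the indices.
Let $Z=X_0\cup\dots\cup X_{n-1}$, and let $y^j_a$ be the copy of $y_a$ in $F_j$.

Drill out of $Z$ a neighbourhood $N$ of the $k=2g(n-1)$ arcs $y_a^j$ with $1\le j\le n-1$.
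What remains consists of the $X_j$ glued in a chain along discs, so it is a handlebody of genus $2gn$.
Since $F\setminus\{w\}$ retracts to $K_w\cup\bigcup_a y_a$, the discs of the $X_j$ can be moved off the gluing discs without changing their boundary words.
They then form a complete system for $Z\setminus N$.
Next slide the feet of $N$, within a contractible neighbourhood of $K_w$, into a small disc in the interior of $F_0$ near $w$.
Then
\[
U=(Z\setminus N)\cup\tau N
\]
is a handlebody, and $Y=U\cup\tau U$ is a real Heegaard splitting.
The half $S$ of $\Sigma=\partial U$ is $F_0$ with $k$ tubes added.

Let $\mu^j_a$ be the meridians of these tubes, and use the names $y^j_a$ also for loops running along them.
The surface $\Sigma_w$ retracts to a boundary connected sum
\[
\tau T\,\natural\,\Sigma_F\,\natural\,T .
\]
Here $\Sigma_F$ is $F_0\cup F_n$ with a disc around $w$ removed, and $T$ is the punctured surface of genus $k$ containing the tubes.
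Put $\Sigma'=\Sigma_F\natural T$.
Its fundamental group is free on the $y^j_a$ with $0\le j\le n$ and the $\mu^j_a$ with $1\le j\le n-1$.
The $\alpha$-curves are of two kinds:
\begin{itemize}
\item the $k$ curves $\tau\mu^j_a$, which lie in $\tau T$;
\item the $2gn$ disc boundaries $\rho_{j,b}\subset\Sigma'$, for $0\le j\le n-1$ and $1\le b\le2g$.
\end{itemize}
After setting all the $\mu$'s equal to $1$, the curve $\rho_{j,b}$ is conjugate to $r_b(y^j,y^{j+1})$.
We write $G_n$ and $E_n$ for the group $G$ and the element $E$ of this diagram.

\begin{lem}\label{lem:presentation}
The matrix $P'+sQ'$ presents $A$ as a module over $\Z[s^{\pm1}]$, where $s=t^n$.
In particular $G_n=A/(t^n+1)A$, and the class of $y^j_a$ in $G_n$ is $t^jy_a$.
\end{lem}

\begin{proof}
The relations $\tau\mu^j_a$ kill the generators $\mu^j_a$.
The remaining relations are $Py^j+Qy^{j+1}=0$ for $0\le j\le n-1$, where $y^n=\tau y^0$ is replaced by $sy^0$.
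This is the presentation obtained from $P+tQ$ by restriction of scalars.
Setting $s=-1$ gives $G_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inequality}]
We use the standard formulas $H_1(Y)=A/(t^{2n}-1)A$ and $|A/(t^n+1)A|=h_n$; see~\cite[Chapter~8]{BZ}.
By hypothesis these groups are finite.
The involution acts on $H_1(Y)$ by $t^n$.

By Lemma~\ref{lem:presentation}, the matrix $P'+iQ'$ presents $A/(t^{2n}+1)A$ over $\Z[i]$.
Thus $|\det(P'+iQ')|^2=h_{2n}$.
By Lemma~\ref{lem:total}, $|\sum_\s\epsilon_n(\s)|=\sqrt{h_{2n}}$.

This number is nonzero, so $\cS_n$ is nonempty.
It is then a torsor over the kernel of $1+t^n$ on the finite group $H_1(Y)$.
The kernel has the same order as the cokernel $A/(t^n+1)A$, so
\begin{equation}\label{eq:count}
|\cS_n|=|G_n|=h_n .
\end{equation}
Lemma~\ref{lem:odd} gives the parity statement and the first inequality in \eqref{eq:inequality}.
The second is the triangle inequality.
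\end{proof}

\section{A linear recurrence}\label{sec:recurrence}

Throughout this section, $\Delta_K$ has no root on the unit circle.

\subsection{The transfer matrix}
Let $\phi$ be the automorphism of the group ring $\Q[A]$ induced by $t$.
We apply it to matrices entry by entry.
A character of $G_n$ is also a character of $A$, so it can be evaluated on $\Q[A]$.

\begin{prop}\label{prop:transfer}
There are square matrices $\Phi$ and $\Omega$ over $\Q[A]$, independent of $n$, such that
\[
|\chi(E_n)|=\bigl|\chi\bigl(\tr\bigl(\Phi\,\phi(\Phi)\cdots\phi^{n-1}(\Phi)\,\Omega\bigr)\bigr)\bigr|
\]
for every $n\ge1$ and every character $\chi$ of $G_n$.
\end{prop}

\begin{proof}
We describe twisted cycles on a surface with boundary by their coordinates along a wedge of circles to which it retracts.
The coordinates of a loop with trivial holonomy are its Fox derivatives evaluated at $\chi$, up to a common factor of modulus one.

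\emph{Step 1: the form on $\Sigma_F$.}
Take two generic copies $W$ and $W'$ of the wedge of the loops $y_a^0$ and $y^n_a=\tau y^0_a$.
The map $W\times W'\to\Sym^2(\Sigma_w)$ meets $M_2^R$ in finitely many points, all in the interiors of $2$-cells.
Each point contributes a sign times the value of $\chi$ on an element of
\[
H_1(\Sigma_F)/(1+\tau_*)H_1(\Sigma_F)=H_1(F).
\]
Neither the sign nor this element depends on $n$ or $\chi$.
Map $H_1(F)$ to $A$ and skew-symmetrize.
We obtain a skew $4g\times4g$ matrix $\mathsf B$ over $\Q[A]$, independent of $n$ and $\chi$, such that
\[
B(u,v)=u^T\chi(\mathsf B)\,v\qquad\text{for }u,v\in H_1(\Sigma_F;\LL).
\]

\emph{Step 2: the tubes.}
Let $\mathcal Z=H_1(\Sigma';\LL)$.
The character $\chi$ is trivial on each $\mu^j_a$ and $\tau\mu_a^j$, so these curves are twisted cycles.
The description of $B$ as an intersection number gives three facts.
\begin{itemize}
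\item The classes $\tau\mu^j_a$ are mutually orthogonal for $B$.
\item The classes $\mu^j_a$ are orthogonal to all of $\mathcal Z$, since $\tau\mu_a^j$ is disjoint from $\Sigma'$.
\item On $\mathcal Z$, the functional $B(\tau\mu^j_a,\cdot)$ is a number of modulus one times the $y^j_a$-coordinate.
\end{itemize}
Let $f_1,\dots,f_k$ be the coordinates along the $y^j_a$ with $1\le j\le n-1$.
Expand the Pfaffian of Lemma~\ref{lem:pfaffian} over matchings.
Each curve $\tau\mu^j_a$ must be matched with one of the $2gn=k+2g$ curves $\rho_{j,b}$.
By \eqref{eq:chiE},
\begin{equation}\label{eq:wedge}
|\chi(E_n)|=\Bigl|\Bigl(f_1\wedge\dots\wedge f_k\wedge\frac{B^{\wedge g}}{g!}\Bigr)(\rho_{0,1},\dots,\rho_{n-1,2g})\Bigr| .
\end{equation}

The form in \eqref{eq:wedge} depends only on the restriction of $B$ to $\bigcap_l\ker f_l\subset\mathcal Z$.
This subspace is spanned by $H_1(\Sigma_F;\LL)$ and the $\mu^j_a$.
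By Step~1 and the second fact above, we may therefore replace $B$ with $\chi(\mathsf B)$, applied to the $y^0$- and $y^n$-coordinates.
After this replacement the $\mu$-coordinates play no role.

\emph{Step 3: the product.}
For $I\subset\{1,\dots,2g\}$, let $y^j_I$ be the ordered wedge of the $y^j_a$ with $a\in I$.
Let $\hat y^j_I$ be the wedge of the remaining ones, with the sign chosen so that $y_I^j\wedge\hat y^j_I$ equals the top wedge $y^j_{\mathrm{top}}$.

Evaluate the Fox derivatives of the words $r_b(y^0,y^1)$ in $\Z[A]$ by $y^0_a\mapsto y_a$ and $y^1_a\mapsto ty_a$.
The wedge of the $2g$ resulting vectors has the form
\[
\sum_{|I|=|J|}\Phi_{IJ}\,\hat y^0_I\wedge y^1_J .
\]
This defines $\Phi$, with $\Phi_{IJ}=0$ when $|I|\ne|J|$.
By Lemma~\ref{lem:presentation}, the wedge of $\rho_{j,1},\dots,\rho_{j,2g}$ without its $\mu$-coordinates is
\[
\sum_{I,J}\chi(\phi^j\Phi_{IJ})\,\hat y^j_I\wedge y^{j+1}_J,
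\]
up to a factor of modulus one.

Multiply these elements for $j=0,\dots,n-1$.
Only the terms containing every $y^j_a$ with $1\le j\le n-1$ contribute to \eqref{eq:wedge}.
Their sum is
\[
\sum_{I,J}\chi\bigl((\Phi\,\phi(\Phi)\cdots\phi^{n-1}(\Phi))_{IJ}\bigr)\;
\hat y^0_I\wedge y^1_{\mathrm{top}}\wedge\dots\wedge y^{n-1}_{\mathrm{top}}\wedge y^n_J .
\]
The top wedges have even degree, so moving them introduces no signs.
The proposition follows on taking $\Omega_{JI}$ to be the value of $\mathsf B^{\wedge g}/g!$ on $\hat y^0_I\wedge y^n_J$ for $|I|=|J|$, and zero otherwise.
\end{proof}

\subsection{Finiteness of carries}
The module $A$ is torsion-free over $\Z$~\cite{Crowell}.
So it embeds in the finite-dimensional space $V=A\otimes\mathbb{R}$, on which the eigenvalues of $t$ are the roots of $\Delta_K$.

\begin{lem}\label{lem:carries}
For every finite set $\mathcal D\subset A$ there is a finite set $\mathcal C\subset A$ with the following property.
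If $(c_j)_{j\in\Z}$ is a periodic sequence in $A$ with $tc_{j+1}-c_j\in\mathcal D$ for all $j$, then every $c_j$ lies in $\mathcal C$.
\end{lem}

\begin{proof}
Put $d_j=tc_{j+1}-c_j$.
For every $l\geq1$,
\begin{equation}\label{eq:iterate}
c_j=t^lc_{j+l}-\sum_{e=0}^{l-1}t^ed_{j+e}
=t^{-l}c_{j-l}+\sum_{e=1}^{l}t^{-e}d_{j-e}.
\end{equation}
By hypothesis, $V$ is the direct sum of a subspace on which $t$ contracts and one on which $t^{-1}$ contracts.
Use the first formula on the first subspace and the second on the second, and let $l\to\infty$.
This shows that $c_j$ lies in a bounded subset of $V$ depending only on $\mathcal D$.

Let $\Lambda\subset A$ be a finitely generated subgroup containing $\mathcal D$ and a set of module generators.
Put $A_\pm=\Z[t^{\pm1}]\cdot\Lambda$, where $A_+$ uses only non-negative powers of $t$ and $A_-$ only non-positive ones.
Take $l$ to be a multiple of the period so large that $t^lc_j\in A_+$ and $t^{-l}c_j\in A_-$.
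Then \eqref{eq:iterate} gives $c_j\in A_+\cap A_-$.

The modules $A_+$ and $A_-$ are finitely generated over $\Z[t]$ and $\Z[t^{-1}]$, and both localize to $A$.
They glue to a coherent sheaf on $\mathbb{P}^1_{\Z}$ whose group of global sections is $A_+\cap A_-$.
This group is finitely generated by Serre's finiteness theorem~\cite[Theorem~III.5.2]{Hartshorne}.
A finitely generated subgroup of $A\otimes\Q$ is discrete in $V$, so it meets our bounded set in a finite set $\mathcal C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recurrence}]
Each $\epsilon_n(\s)$ is odd, so $D_n$ is a non-negative integer.
Put $Q_n=\sum_\s\epsilon_n(\s)^2$, so that $D_n=Q_n-h_n$.

Let $\beta_1,\dots,\beta_d$ be the roots of $\Delta_K$ in the unit disc, with multiplicity.
The other roots are their inverses, so
\begin{equation}\label{eq:hn}
h_n=\Mah^n\prod_{j=1}^d(1+\beta_j^n)^2 .
\end{equation}
Thus $h_n$ is a linear recurrence sequence, and it remains to treat $Q_n$.

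Let a bar denote the involution $[a]\mapsto[-a]$ of the group ring.
By Lemma~\ref{lem:coefficients} and \eqref{eq:count}, $Q_n$ is the coefficient of $[0]$ in $E_n\bar E_n$.
Put $\Psi=\Phi\otimes\bar\Phi$ and $\Theta=\Omega\otimes\bar\Omega$.
Characters separate the elements of $\Q[G_n]$, so Proposition~\ref{prop:transfer} gives
\[
E_n\bar E_n=\tr\bigl(\Psi\,\phi(\Psi)\cdots\phi^{n-1}(\Psi)\,\Theta\bigr)\quad\text{in }\Q[G_n].
\]
Write $\Psi=\sum_a\Psi_a[a]$ and $\Theta=\sum_a\Theta_a[a]$, where $\Psi_a$ and $\Theta_a$ are rational matrices that vanish outside a finite set $\mathcal D_0\subset A$.
Then $Q_n$ is the sum of $\tr(\Psi_{d_0}\cdots\Psi_{d_{n-1}}\Theta_e)$ over all $d_0,\dots,d_{n-1},e\in\mathcal D_0$ such that
\begin{equation}\label{eq:relation}
e+\sum_{j=0}^{n-1}t^jd_j=(1+t^n)c\qquad\text{for some }c\in A .
\end{equation}

The element $c$ is unique, since $1+t^n$ is injective on $V$.
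Define the \emph{carries} by $c_0=e-c$ and $c_{j+1}=t^{-1}(c_j+d_j)$.
Then \eqref{eq:relation} says that $c_n=c$.
Solutions of \eqref{eq:relation} therefore correspond bijectively to sequences $c_0,\dots,c_n\in A$ with
\[
d_j=tc_{j+1}-c_j\in\mathcal D_0\quad(0\le j<n),\qquad e=c_0+c_n\in\mathcal D_0 .
\]

Extend $c_0,\dots,c_{n-1}$ to a sequence $(c'_j)_{j\in\Z}$ by $c'_{j+n}=-c'_j$.
This sequence is periodic.
Its differences $tc'_{j+1}-c'_j$ are $\pm d_j$ for $0\le j\le n-2$, or $\pm(d_{n-1}-te)$.
They lie in a finite set independent of $n$.
By Lemma~\ref{lem:carries}, the carries $c_0,\dots,c_{n-1}$ lie in a finite set $\mathcal C$ independent of $n$.
After enlarging $\mathcal C$, so does $c_n=e-c_0$.

Let $\mathsf T$ be the finite block matrix with blocks $\mathsf T_{c,c'}=\Psi_{tc'-c}$ for $c,c'\in\mathcal C$.
We have shown that
\[
Q_n=\sum_{c,c'\in\mathcal C}\tr\bigl((\mathsf T^n)_{c,c'}\,\Theta_{c+c'}\bigr).
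\]
By the Cayley--Hamilton theorem, this is a linear recurrence sequence.
\end{proof}

\section{Roots of the Alexander polynomial}\label{sec:roots}

We now assume that $\Delta_K\ne1$ has no root on the unit circle and that no leading root is real and positive.
This covers the hypotheses of both Theorem~\ref{thm:main} and Theorem~\ref{thm:positive}.

There are then $d\ge2$ roots in the unit disc.
Indeed, if $d=1$ then $\Delta_K=a(t-2+t^{-1})+1$ with $a\neq0$.
Its roots satisfy $t+t^{-1}=2-1/a>0$, so they are positive or lie on the circle.
It follows that $\Mah\ge\prod_j|\beta_j|^{-1}\ge\varrho^{-2}$, and hence $\Mah\varrho>1$.

\subsection{Oscillation}
Define the bounded real sequence
\[
f(n)=\sum_{|\beta_j|=\varrho}(\beta_j/\varrho)^n .
\]
By \eqref{eq:hn}, $\sqrt{h_{2n}}=\Mah^n\prod_j(1+\beta_j^{2n})$.
Expanding both products gives
\begin{equation}\label{eq:asymptotic}
\sqrt{h_{2n}}-h_n=(\Mah\varrho)^n\bigl(-2f(n)+o(1)\bigr).
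\end{equation}

\begin{lem}\label{lem:oscillate}
Let $u_1,\dots,u_p$, with $p\ge1$, be distinct complex numbers of modulus one, none equal to $1$.
Let $b_1,\dots,b_p$ be nonzero, and suppose that $v(\ell)=\sum_kb_ku_k^\ell$ is real for all $\ell$.
Then $\liminf_{\ell\to\infty}v(\ell)<0$.
\end{lem}

\begin{proof}
The Ces\`aro mean of $v$ is zero, and that of $v^2$ is $\sum_k|b_k|^2>0$.
If $\liminf v\ge0$, then $|v|$ also has mean zero.
Since $v$ is bounded, so does $v^2$, which is a contradiction.
\end{proof}

\subsection{Growth}
Write a nonzero linear recurrence sequence as $v_\ell=\sum_kp_k(\ell)\lambda_k^\ell$ for large $\ell$, with distinct nonzero $\lambda_k$ and nonzero polynomials $p_k$.
It is \emph{nondegenerate} if no quotient $\lambda_k/\lambda_{k'}$ with $k\ne k'$ is a root of unity.
We use the following strengthening of the Skolem--Mahler--Lech theorem, due to Evertse and to van der Poorten and Schlickewei.

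\begin{thm}[{\cite[Theorem~2.3]{EPSW}; see also \cite[Appendix]{FH}}]\label{thm:growth}
Let $(v_\ell)$ be a nondegenerate linear recurrence sequence of integers with $\lambda=\max_k|\lambda_k|>1$.
For every $\delta>0$, we have $|v_\ell|\ge\lambda^{(1-\delta)\ell}$ for all sufficiently large $\ell$.
\end{thm}

Apply Theorem~\ref{thm:recurrence}.
Choose $q\geq1$ divisible by the order of every root of unity that is a quotient of two characteristic roots of $(D_n)$.
For each residue $a$, the sequence $\ell\mapsto D_{a+q\ell}$ is then eventually zero or nondegenerate.

\begin{prop}\label{prop:class}
Suppose that $\liminf_{\ell}f(a+q\ell)<0$.
Then \eqref{eq:main} holds for every $1<\nu<\sqrt{\Mah\varrho}$ and all sufficiently large $n\equiv a\pmod q$.
\end{prop}

\begin{proof}
Put $\sigma_n=\sum_\s(|\epsilon_n(\s)|-1)$.
The summands are non-negative, and $\epsilon^2-1=(|\epsilon|-1)(|\epsilon|+1)$.
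Hence
\begin{equation}\label{eq:sandwich}
\sigma_n\le D_n\le\sigma_n(\sigma_n+2).
\end{equation}
By \eqref{eq:inequality} and \eqref{eq:asymptotic}, there is $c>0$ such that $D_n\ge c(\Mah\varrho)^n$ for infinitely many $n\equiv a\pmod q$.
So $\ell\mapsto D_{a+q\ell}$ is nondegenerate and has a characteristic root of modulus at least $(\Mah\varrho)^q$.

Choose $\nu<\nu'<\sqrt{\Mah\varrho}$.
Theorem~\ref{thm:growth} gives $D_n\ge(\nu')^{2n}$ for all large $n\equiv a\pmod q$.
For large $n$ in this class, \eqref{eq:inequality} and \eqref{eq:sandwich} then give
\[
\ex(\Sigma_{2n}(K))\ge\sigma_n\ge\sqrt{D_n+1}-1\ge\nu^n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Let $\varrho u_1,\dots,\varrho u_p$ be the distinct leading roots, with multiplicities $m_1,\dots,m_p$.
Then $f(n)=\sum_km_ku_k^n$, and no $u_k$ equals $1$.
By Lemma~\ref{lem:oscillate}, $\liminf f<0$.
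The same inequality holds on at least one residue class modulo $q$, and Proposition~\ref{prop:class} applies to that class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Keep the notation of the preceding proof.
The numbers $u_k^q$ are distinct, because no quotient of distinct leading roots is a root of unity.
None of them equals $1$.
Otherwise $u_k/\bar u_k=u_k^2$ would be a root of unity, whereas $\varrho u_k$ and $\varrho\bar u_k$ are distinct leading roots.

Lemma~\ref{lem:oscillate} therefore applies to
\[
f(a+q\ell)=\sum_k(m_ku_k^a)\,(u_k^q)^\ell
\]
for every residue $a$.
Proposition~\ref{prop:class} gives \eqref{eq:main} for all sufficiently large $n$.
\end{proof}

\subsection{Polynomials of degree four}

\begin{proof}[Proof of Corollary~\ref{cor:quartic}]
Put $u=t+t^{-1}=z^2+2$.
Since $a_2^2<4a_4$, the polynomial has two non-real roots $u$ and $\bar u$ in this variable.
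Thus $\Delta_K$ has no root on the unit circle, and its leading roots are a non-real pair $\beta,\bar\beta$.
Theorem~\ref{thm:positive} gives the first assertion.
By Theorem~\ref{thm:main}, it remains to find the cases in which $\omega=\beta/\bar\beta$ is a root of unity.

Put
\[
x=\omega+\omega^{-1}+2,\qquad x'=|\beta|^2+|\beta|^{-2}+2>4,\qquad s=u+\bar u=4-a_2/a_4 .
\]
Direct expansion gives $xx'=s^2$ and $x+x'=u\bar u+4$.
Since $(u-2)(\bar u-2)=1/a_4$, the latter sum equals $2s+1/a_4$.
So $x$ and $x'$ are the two solutions of the rational equation $(\xi-s)^2=\xi/a_4$.

Suppose that $\omega$ is a root of unity.
Then $x$ is an algebraic integer whose conjugates all lie in $[0,4]$.
It is not conjugate to $x'$, so it is an integer.
As $\omega\ne1$, we have $x\in\{0,1,2,3\}$, and the equation becomes
\[
\bigl((4-x)a_4-a_2\bigr)^2=x\,a_4 .
\]
Together with $|a_2|<2\sqrt{a_4}$, this gives $\sqrt{a_4}<1/(2-\sqrt x)$.
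Since $a_4\geq1$, the values $x=0$ and $x=1$ are impossible.
The number $xa_4$ must be a square.
For $x=2$ this forces $a_4=2$ and then $a_2=2$.
For $x=3$ it forces $a_4=3$ or $12$, and then $a_2=0$ or $6$ respectively.
These are the three exceptions in the statement.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF}
D.~Berend and C.~Frougny, \emph{Computability by finite automata and Pisot bases}, Math. Systems Theory \textbf{27} (1994).

\bibitem{BBG}
M.~Boileau, S.~Boyer and C.~McA.~Gordon, \emph{Branched covers of quasi-positive links and L-spaces}, J. Topol. \textbf{12} (2019).

\bibitem{BGW}
S.~Boyer, C.~McA.~Gordon and L.~Watson, \emph{On L-spaces and left-orderable fundamental groups}, Math. Ann. \textbf{356} (2013).

\bibitem{BH}
S.~Boyer and Y.~Hu, \emph{Taut foliations in branched cyclic covers and left-orderable groups}, Trans. Amer. Math. Soc. \textbf{372} (2019).

\bibitem{BZ}
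G.~Burde and H.~Zieschang, \emph{Knots}, 2nd ed., de Gruyter, 2003.

\bibitem{CR}
A.~Clay and D.~Rolfsen, \emph{Ordered groups, eigenvalues, knots, surgery and L-spaces}, Math. Proc. Cambridge Philos. Soc. \textbf{152} (2012).

\bibitem{Crowell}
R.~H.~Crowell, \emph{The group $G'/G''$ of a knot group $G$}, Duke Math. J. \textbf{30} (1963).

\bibitem{EPSW}
G.~Everest, A.~van der Poorten, I.~Shparlinski and T.~Ward, \emph{Recurrence sequences}, Math. Surveys Monogr. 104, Amer. Math. Soc., 2003.

\bibitem{FH}
C.~Fuchs and S.~Heintze, \emph{On the growth of linear recurrences in function fields}, Bull. Aust. Math. Soc. \textbf{104} (2021).

\bibitem{GL}
C.~McA.~Gordon and T.~Lidman, \emph{Taut foliations, left-orderability, and cyclic branched covers}, Acta Math. Vietnam. \textbf{39} (2014).

\bibitem{GM}
G.~Guth and C.~Manolescu, \emph{Real Heegaard Floer homology}, arXiv:2504.09034.

\bibitem{Hartshorne}
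R.~Hartshorne, \emph{Algebraic geometry}, Grad. Texts in Math. 52, Springer, 1977.

\bibitem{Hendricks}
K.~Hendricks, \emph{A note on real Heegaard Floer homology and localization}, arXiv:2508.03897.

\bibitem{IT}
A.~Issa and H.~Turner, \emph{Links all of whose cyclic branched covers are L-spaces}, Bull. Lond. Math. Soc. \textbf{52} (2020).

\bibitem{KPT}
S.~Kang, J.~Park and M.~Taniguchi, \emph{Exotic diffeomorphisms and psc metrics on the 4-sphere}, arXiv:2611.37808.

\bibitem{Kuhrman}
J.~Kuhrman, \emph{Miyazawa's invariant, Lefschetz numbers, and Seifert solids}, arXiv:2605.14996.

\bibitem{Lescop}
C.~Lescop, \emph{A sum formula for the Casson--Walker invariant}, Invent. Math. \textbf{133} (1998).

\bibitem{Li}
J.~Li, \emph{Real monopole Floer homology and the Alexander polynomial}, arXiv:2611.14806.

\bibitem{Miyazawa}
J.~Miyazawa, \emph{A gauge theoretic invariant of embedded surfaces in 4-manifolds and exotic $P^2$-knots}, arXiv:2312.02041.

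\bibitem{OS}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. \textbf{159} (2004).

\bibitem{Peters}
T.~Peters, \emph{On L-spaces and non left-orderable 3-manifold groups}, arXiv:0903.4495.

\bibitem{Srivastava}
E.~Srivastava, preprint on the mod-two grading and Euler characteristic of real Heegaard Floer homology, 2026; see the introduction of~\cite{Li} for the statement.

\end{thebibliography}

\end{document}
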